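\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Folk Theorem for the Core of Stochastic Dynamic Cooperative Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study cooperative games in which today's allocation determines, possibly at random, the game played tomorrow, and in which any coalition may leave at any date. We prove that the approximate stable core has a limit as the players become patient, and we identify the limit. It is the largest sustainable subset of the cores of the static games of long-run outside options. Sustainability involves neither the discount factor nor the subcoalitions. No irreducibility, balancedness or monotonicity is assumed. The theorem covers all games with finitely many states, and games on a compact state space whose transitions are norm-continuous or nonexpansive.

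When lotteries are available, sustainability can be tested one welfare weight at a time. With finitely many states and decisions, the test uses only stationary rules. These results answer a question left open by Lehrer and Scarsini. They also characterize the stable core of their constant-worth model for an arbitrary dynamic, and the credible core of games with finitely many states.

\bigskip\noindent AMS Subject Classification: Primary 91A12, Secondary 91A25, 91A15.

\bigskip\noindent JEL classification: C71, C73.

\bigskip\noindent Keywords: stable core, credible core, folk theorem, stochastic game, viability.
\end{abstract}

\section{Introduction}

The folk theorem says what patient players can sustain in a repeated noncooperative game, and it does so without mentioning the discount factor. This paper gives a result of the same kind for the core of a cooperative game that evolves in response to the allocations made in it.

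The framework comes from Lehrer and Scarsini \cite{LS}. In each period the players divide the worth of the grand coalition, and the division affects the next stage game. A coalition may walk out and continue alone. A plan is in the \emph{stable core} if no coalition ever wishes to do so. Lehrer and Scarsini studied when patient players have an approximately stable plan, under three restrictions: the dynamic is deterministic, the worth of the grand coalition is constant, and the next worth of each coalition is an increasing function of its current total share. They left open the case in which the stage games are both random and endogenous.

The difficulty is that stability constrains the continuation payoff at every date, and several time scales interact. The state may change in every period. The payoff promised to the players drifts at rate $1-\delta$, where $\delta$ is the discount factor. Rare transitions may occur at any other rate. In noncooperative games such an interaction can prevent a limit from existing at all.

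We show that for the core the limit exists, and we describe it. Attach to each state the static game of long-run outside options, and consider the pairs (state, payoff) that no coalition blocks in that game. Theorem~\ref{th:main} states that the approximately stable payoffs converge to the largest \emph{sustainable} set of such pairs. Sustainability is a local condition that depends only on the decisions open to the grand coalition. In particular, we obtain a necessary and sufficient condition for non-emptiness.

The condition simplifies in the leading cases.
\begin{itemize}
\item With lotteries, it splits into one scalar condition for each vector of welfare weights (Theorem~\ref{th:linear}).
\item With finitely many states and decisions, each scalar condition asks for one stationary rule (Theorem~\ref{th:finite}).
\item In the constant-worth model of \cite{LS}, it is a static geometric condition, valid for any dependence of the stage game on the last allocation (Theorem~\ref{th:LS}).
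\end{itemize}
For finitely many states we also characterize the credible core, both in the form defined in \cite{LS} and in its recursive, coalition-proof form.

\subsection{Existing literature}

Cores that allow blocking at later dates appear in Gale \cite{Gale}, Becker and Chakrabarti \cite{BC}, and Kranich, Perea and Peters \cite{KPP}. Apart from \cite{LS}, the closest paper is Predtetchinski \cite{Pre}. There the state follows an exogenous Markov chain, and balancedness conditions on the stage games are shown to be sufficient for patient players to have a nonempty strong sequential core. Avrachenkov, Cottatellucci and Maggi \cite{ACM} and Parilina and Petrosyan \cite{PP} study how to spread a cooperative solution over time when actions control the state. Ali and Liu \cite{AL} study coalitional blocking in repeated games, where there is no physical state. We know of no earlier characterization of the patient core when allocations govern random transitions.

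Folk theorems for noncooperative stochastic games typically assume that the initial state eventually ceases to matter \cite{Dutta,HSTV}, or that the state changes slowly \cite{PW}. Testing one direction at a time is an idea of Fudenberg and Levine \cite{FL}. Without assumptions of this kind, equilibrium payoff sets may fail to converge \cite{RZ}. Even the value of a zero-sum game with four states and compact action sets may fail to converge \cite{Vig}. For a single decision maker with a nonexpansive dynamic, the limit value was established by Renault \cite{Ren} and characterized by Renault and Venel \cite{RV}.

Several tools are borrowed. Promised payoffs serve as state variables as in \cite{APS}. Our notion of sustainability is modelled on viability theory \cite{Aubin}. Its pairs of inequalities parallel the linear program for multichain Markov decision processes \cite{HK}. The main proof uses a perturbed test function in the manner of Evans \cite{Evans}, and smooths subsolutions in the manner of Krylov \cite{Kry}. One step of Theorem~\ref{th:LS} adapts Blackwell's approachability strategy \cite{Bla}.

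Section~\ref{sec:ex} contains an example. Section~\ref{sec:model} sets up the model, and Section~\ref{sec:core} defines the stable core and sustainability. Section~\ref{sec:folk} proves the folk theorem and its special forms. Section~\ref{sec:cred} treats the credible core, and Section~\ref{sec:final} discusses the scope of the results.

\section{A motivating example: Two firms and one client}\label{sec:ex}

Two firms serve a client who pays $1$ per period. Either firm can do the work alone and keep the fee, or they can work together and divide the fee as they like. A firm that worked for the client in the previous period is \emph{informed}. A firm that leaves the partnership earns $2/3$ per period from then on if it is informed, and $1/3$ otherwise. Initially only firm 1 is informed.

Joint work is never stable, because it leaves both firms with a claim of $2/3$. When exactly one firm is informed, the only unblocked continuation payoff gives $2/3$ to that firm and $1/3$ to the other. Along a deterministic schedule, a firm's continuation payoff moves by at most $1-\delta$ per period. So for $\delta>2/3$ the client can never change hands. But then firm 2 receives nothing and leaves.

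Now let the partnership draw a lottery in each period, which hands the client to the uninformed firm with probability $p$. The continuation payoff $u$ of the informed firm solves
\[
u=(1-\delta)(1-p)+\delta\big[(1-p)u+p(1-u)\big].
\]
For $p=(1-\delta)/(3-2\delta)$ we get $u=2/3$, and the plan is stable.

No single payoff vector is unblocked in both states that this plan visits. Stability rests on promises that keep moving, through events whose probability vanishes as $\delta\to1$. A folk theorem for the core must therefore describe a set of promises that can support itself.

\section{Stochastic dynamic cooperative games}\label{sec:model}

\subsection{States and decisions}

Let $N=\{1,\dots,n\}$ and $Y=[0,1]^N$, and write $y(S)=\sum_{i\in S}y_i$. We use $\|\cdot\|$ for the $\ell_1$ norm and $|\cdot|$ for the Euclidean norm. Distances between payoffs are in $\ell_1$ unless stated otherwise. The states form a compact metric space $(\Omega,\rho)$. Probabilities on $\Omega$ carry the weak topology, and $qf$ stands for $\int f\,dq$.

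At state $s$, each nonempty coalition $S$ has a nonempty compact set $A_S(s)$ of \emph{decisions} $(x,q)$. Here $x\in\R^S_+$ is an allocation with $x(S)\le1$, and $q$ is the law of the next state. Any bounded allocations can be brought to this form by a change of origin and unit. We write $A=A_N$.

In period $t=0,1,\dots$ the state $s_t$ is observed, and coalitions may leave. If none does, a decision $(x_t,q_t)\in A(s_t)$ is taken, $x_t$ is paid, and $s_{t+1}$ is drawn from $q_t$. A coalition $S$ that leaves never returns, and it takes its decisions from $A_S$.

In \cite{LS} the state is the last allocation, $x$ is any division of the current worth, and $q$ is the point mass at $x$. In \cite{Pre} the law $q$ does not depend on $x$.

The game is \emph{deterministic} if every $q$ is a point mass. It \emph{has lotteries} if every $A(s)$ is convex. A convex combination of decisions represents a lottery drawn after the coalitions have chosen to stay, and $x$ is then the expected allocation.

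\subsection{Payoffs and outside options}

A \emph{policy} is a Borel map that assigns a decision in $A(s_t)$ to each history $(s_0,\dots,s_t)$. Let $\E_t$ denote expectation given that history. The continuation payoff is
\[
y_t=(1-\delta)\,\E_t\sum_{u\ge t}\delta^{u-t}x_u\in Y,
\]
and $y_0$ is the \emph{payoff} of the policy. The \emph{outside option} $w_\delta(s,S)$ is the supremum of the total payoff of $S$ over its own policies from $s$, with $w_\delta(s,\varnothing)=0$.

We make two standing assumptions.

\medskip\noindent\textbf{(A1)} One of the following holds.
\begin{enumerate}[(a)]
\item \emph{Norm continuity.} There is a modulus of continuity $\omega$ such that, for all $s,s'$ and $(x,q)\in A(s)$, some $(x',q')\in A(s')$ satisfies
\[
\|x-x'\|+\|q-q'\|_{TV}\le\omega(\rho(s,s')).
\]
Here $\|\cdot\|_{TV}$ is the total mass of the absolute value of a measure.
\item \emph{Nonexpansiveness.} The game is deterministic or has lotteries. For all $s,s'$ and $(x,q)\in A(s)$, some $(x',q')\in A(s')$ satisfies $\|x-x'\|\le\rho(s,s')$ and $\rho_K(q,q')\le\rho(s,s')$, where $\rho_K$ is the Kantorovich distance.
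\end{enumerate}
\noindent\textbf{(A2)} As $\delta\to1$, $w_\delta$ converges uniformly to a continuous function $w$.
\medskip

Case (a) includes every game with finitely many states, and every game in which $A(s)$ does not depend on $s$. It also includes games in which the feasible allocations vary continuously with the state, and the next state has a density that varies continuously in $L^1$ with the state and the allocation. Assumption (A2) holds automatically if every $A_S$ satisfies (A1); see Remark~\ref{rem:A2}.

The proofs use nothing about $w_\delta$ beyond (A2). We therefore allow the outside options of nonempty coalitions to be any Borel functions with values in $[0,1]$.

\section{The stable core and sustainable sets}\label{sec:core}

\subsection{The stable core}

Put $e_\delta(s,y)=\max_{S\subseteq N}[w_\delta(s,S)-y(S)]\ge0$, and define $e$ in the same way from $w$.

\begin{definition}[Stable core]
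The \emph{excess} of a policy is
\[
\sup_\tau\E\big[\delta^\tau e_\delta(s_\tau,y_\tau)\big],
\]
where $\tau$ ranges over stopping times and $\delta^\infty=0$. The \emph{$\eps$-stable core} at $s$ consists of the policies from $s$ whose excess is at most $\eps$. We call these policies \emph{$\eps$-stable}.
\end{definition}

The excess is the largest expected gain from a rule that says when a coalition leaves and which one. It is zero exactly when, almost surely, no coalition ever gains by leaving. In a deterministic game this is the definition in \cite[Section 4.2]{LS}, where gains are discounted to the first period. Theorems~\ref{th:LS} and~\ref{th:every} also cover the stronger requirement in which a gain is measured at the date when it occurs.

Let $d_t$ be the excess of the continuation policy at date $t$. By optimal stopping,
\begin{equation}\label{eq:snell}
d_t=\max\{e_\delta(s_t,y_t),\ \delta\E_td_{t+1}\}.
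\end{equation}
In particular, $\delta^td_t$ is a supermartingale.

Replacing $w_\delta$ by $w$ changes all excesses by a uniform $o(1)$, which affects none of our results. \emph{In the proofs we therefore take $w_\delta=w$.}

\subsection{Sustainable sets}

For $W\subseteq\Omega\times Y$, write $W(s)=\{y:(s,y)\in W\}$. Let
\[
C=\{(s,y)\in\Omega\times Y:\ y(S)\ge w(s,S)\text{ for all }S\}=\{e=0\}.
\]
When $w(s,N)$ is the long-run value of the grand coalition, the feasible points of $C(s)$ lie in the core of the static game $w(s,\cdot)$.

Think of $y$ as a promise. It can move in two ways. It can be made contingent on the next state without changing its mean. It also drifts in the direction $y-x$ when $x$ is paid, because what is not paid now is owed later.

A \emph{bet} at $(s,y)$ is a decision $(x,q)\in A(s)$ together with a Borel map $\pi:\Omega\to Y$ such that $q\pi=y$. Given a bet and a function $F$ on $\Omega\times Y$, put
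\[
\Delta F=\int F(s',\pi(s'))\,q(ds')-F(s,y).
\]

\begin{definition}[Sustainability]\label{def:sus}
Let $W\subseteq\Omega\times Y$ be compact and nonempty. Let $F$ be continuous on $\Omega\times Y$, with a continuous gradient $\nabla F$ in $y$. We call $F$ a \emph{barrier} for $W$ if there are a continuous function $H$, a number $c>0$, and a neighborhood $U$ of the set of maximizers of $F$ on $W$, such that every bet at every $(s,y)\in U$ satisfies
\begin{equation}\label{eq:barrier}
\Delta F\ge0\qquad\text{and}\qquad \Delta H+\nabla F(s,y)\cdot(y-x)\ge c .
\end{equation}
A compact set is \emph{sustainable} if it is empty or has no barrier.
\end{definition}

The first inequality says that no bet lowers $F$ on average. The term $\Delta H$ telescopes over time, so the second says that the drift raises $F$ in the long run. A barrier thus certifies that promises are pushed out of $W$. The definition involves only $A$.

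\section{Non-emptiness of the stable core}\label{sec:folk}

\subsection{The folk theorem}

\begin{theorem}\label{th:main}
The set $C$ has a largest sustainable subset $W^*$, and the following hold.
\begin{enumerate}[{\rm (i)}]
\item For every $\eta>0$ there is $\eps>0$ such that, for all $\delta$ close to $1$, if an $\eps$-stable policy from $s$ has payoff $y$, then $(s,y)$ is within $\eta$ of a point of $W^*$.
\item For every $\eps>0$, all $\delta$ close to $1$, and all $(s,y)\in W^*$, some $\eps$-stable policy from $s$ has a payoff within $\eps$ of $y$.
\end{enumerate}
The thresholds on $\delta$ do not depend on $(s,y)$.
\end{theorem}

So each state falls in one of two cases. If $W^*(s)\ne\varnothing$, then for every $\eps>0$ the $\eps$-stable core at $s$ is nonempty for all large $\delta$. If $W^*(s)=\varnothing$, then for some $\eps>0$ it is empty for all large $\delta$.

The proof measures how far a promise is from being stable. For a bounded Borel function $f$ on $\Omega\times Y$, let
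\begin{equation}\label{eq:T}
\T_\delta f(s,y)=\inf\Big\{\big\|y-(1-\delta)x-\delta\,q\pi\big\|+\delta\int f(s',\pi(s'))\,q(ds')\Big\},
\end{equation}
where the infimum is over $(x,q)\in A(s)$ and Borel maps $\pi:\Omega\to Y$. We need four lemmas.

\begin{lemma}\label{lm:D}
There are continuous functions $D_\delta:\Omega\times Y\to[0,n]$ with
\[
D_\delta=\max\{e,\T_\delta D_\delta\}.
\]
They are $1$-Lipschitz in $y$ and form an equicontinuous family. If the game has lotteries, then $D_\delta$ and $\T_\delta D_\delta$ are convex in $y$.
\end{lemma}

\begin{proof}
The map $f\mapsto\max\{e,\T_\delta f\}$ is a $\delta$-contraction in the supremum norm, and its values are $1$-Lipschitz in $y$. Taking $\pi\equiv y$ shows that it preserves the bounds $0\le f\le n$.

With lotteries, $\T_\delta$ preserves convexity in $y$. Indeed, two choices $(x^k,q^k,\pi^k)$, $k=1,2$, can be averaged by letting $(x,q)$ be the average decision and $\pi=\frac12\sum_k(dq^k/dq)\,\pi^k$.

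In case (a), using the same $\pi$ at $s$ and at $s'$ shows that $\T_\delta f$ has modulus $2n\omega$ in $s$. Iterating the map from $f=0$ gives the lemma.

In case (b), suppose first that $e$ is $L$-Lipschitz in $s$, with $L\ge1$. Let $f$ be $L$-Lipschitz in $s$, and also convex in $y$ if the game has lotteries. Given $(x,q,\pi)$ at $s$, take $(x',q')$ at $s'$ as in (b). Let $(\zeta,\zeta')$ be an optimal coupling of $q$ and $q'$, and put $\pi'(\zeta')=\E[\pi(\zeta)\mid\zeta']$. Then $q'\pi'=q\pi$, and
\[
\E f(\zeta',\pi'(\zeta'))\le\E f(\zeta',\pi(\zeta))\le\E f(\zeta,\pi(\zeta))+L\rho(s,s').
\]
The first inequality is Jensen's, and it is an equality in a deterministic game. So $\T_\delta f$ is $L$-Lipschitz in $s$, and iteration again applies.

A general $e$ is the uniform limit, as $L\to\infty$, of the functions $\max_{s'}[e(s',y)-L\rho(s,s')]$. Changing $e$ by at most $\eta$ changes the fixed point by at most $\eta$, whatever $\delta$ is. The lemma follows in the limit.
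\end{proof}

\begin{lemma}\label{lm:policy}
\begin{enumerate}[{\rm (i)}]
\item Under any policy, $D_\delta(s_t,y_t)\le d_t$.
\item For all $(s,y)$ and $\eta>0$, some policy from $s$ has a payoff within $D_\delta(s,y)+\eta$ of $y$ and an excess of at most $2D_\delta(s,y)+2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taking $\pi$ in \eqref{eq:T} to be the continuation payoff gives
\[
D_\delta(s_t,y_t)\le\max\{e(s_t,y_t),\ \delta\E_tD_\delta(s_{t+1},y_{t+1})\}.
\]
By \eqref{eq:snell}, the bounded quantity $g_t=(D_\delta(s_t,y_t)-d_t)^+$ satisfies $g_t\le\delta\E_tg_{t+1}$. Hence it vanishes.

(ii) At each $(s,z)$ choose $(x,q,\pi)$ so that the expression in \eqref{eq:T}, with $f=D_\delta$, is less than $D_\delta(s,z)+(1-\delta)\eta$. This can be done in a Borel way. By Lusin's theorem we may take $\pi$ continuous. Since $A$ is continuous by (A1), the same $\pi$ then works near $(s,z)$, together with a Borel selection of the decisions nearest to $(x,q)$. Finitely many such neighborhoods cover $\Omega\times Y$.

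Follow these choices from $z_0=y$, with $z_{t+1}=\pi_t(s_{t+1})$. Put $D_t=D_\delta(s_t,z_t)$ and $c_t=\|z_t-(1-\delta)x_t-\delta\E_tz_{t+1}\|$. Then
\[
c_t+\delta\E_tD_{t+1}\le D_t+(1-\delta)\eta .
\]
Summing gives
\[
\|z_t-y_t\|\le\E_t\sum_{u\ge t}\delta^{u-t}c_u\le D_t+\eta,
\qquad
\E\,\delta^\tau D_\tau\le D_0+\eta\,\E(1-\delta^\tau).
\]
Since $e(s_t,z_t)\le D_t$, we have $e(s_t,y_t)\le2D_t+\eta$. The two claims follow.
\end{proof}

Define
\[
W^*=\{(s,y):\ \liminf_{\delta\to1}D_\delta(s,y)=0\}.
\]
This set lies in $C$, because $D_\delta\ge e$. By equicontinuity it is compact, and
\begin{equation}\label{eq:away}
\begin{gathered}
\text{for every neighborhood $O$ of $W^*$ there is $\beta>0$ such that}\\
\text{$D_\delta\ge\beta$ outside $O$ for all $\delta$ close to $1$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:nec}
$W^*$ is sustainable.
\end{lemma}

\begin{proof}
Suppose that $F$ is a barrier, with $H$, $c$ and an open set $U$ as in Definition~\ref{def:sus}. Let $M=\max_{W^*}F=F(s^*,y^*)$. Choose an open neighborhood $U'$ of the maximizers whose closure lies in $U$. Choose $a>0$ such that $F\le M-2a$ on $W^*\setminus U'$.

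By Lemma~\ref{lm:policy}(ii), along some sequence $\delta\to1$ there are policies from $s^*$ whose payoffs tend to $y^*$ and whose excesses tend to $0$. Let $T=\lceil1/(1-\delta)\rceil$. Let $\tau$ be the minimum of $T$ and the first date at which $(s_t,y_t)\notin U'$.

Put $\bar y_t=\E_ty_{t+1}$, so that $\bar y_t-y_t=(1-\delta)(\bar y_t-x_t)$. For $t<\tau$ and large $\delta$ we have $(s_t,\bar y_t)\in U$. The decision taken at date $t$, together with the continuation payoff, is a bet at that point. Moreover, uniformly,
\begin{align*}
F(s_t,\bar y_t)-F(s_t,y_t)&=(1-\delta)\nabla F(s_t,\bar y_t)\cdot(\bar y_t-x_t)+o(1-\delta),\\
H(s_t,\bar y_t)-H(s_t,y_t)&=o(1).
\end{align*}
By \eqref{eq:barrier}, the process $(F+(1-\delta)H)(s_t,y_t)$ therefore has conditional increments of at least $(1-\delta)c/2$ before $\tau$. Hence
\begin{equation}\label{eq:up}
\E F(s_\tau,y_\tau)\ge M+\tfrac c2\,\Prob(\tau=T)-o(1).
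\end{equation}

On the other hand, $\delta^T\ge1/8$ for $\delta\ge1/2$. Lemma~\ref{lm:policy}(i) and \eqref{eq:snell} give $\E D_\delta(s_\tau,y_\tau)\le8d_0\to0$. By \eqref{eq:away}, the distance from $(s_\tau,y_\tau)$ to $W^*$ tends to $0$ in probability. On the event $\tau<T$ this point lies outside $U'$. Thus
\[
\E F(s_\tau,y_\tau)\le M-a\,\Prob(\tau<T)+o(1),
\]
which contradicts \eqref{eq:up}.
\end{proof}

The last lemma is the main step. It shows that a failure of stability along any one sequence of discount factors produces a barrier, and a barrier does not depend on that sequence.

\begin{lemma}\label{lm:suf}
If $W\subseteq C$ is sustainable, then $D_\delta\to0$ uniformly on $W$.
\end{lemma}

\begin{proof}
Suppose not. By equicontinuity there is a sequence $\delta_j\to1$ such that $D_j=D_{\delta_j}$ converges uniformly to a function $D$ with $M=\max_WD>0$.

Fix $r=M/(8n)$ and a smooth probability density $\phi$ on $\R^N$ with support in $Y$. For $y,z\in Y$ and continuous $f$, put
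\[
y^z=(1-r)y+rz,\qquad f^r(s,y)=\int f(s,y^z)\phi(z)\,dz .
\]
A change of variables moves the derivatives in $y$ onto $\phi$. So the first and second derivatives of $f^r$ in $y$ are continuous, and they are bounded by a constant times $\sup|f|$. In particular, $\nabla D_j^r\to\nabla D^r$ uniformly.

We show that $F=D^r$ is a barrier for $W$. Let $U=\{D>e+M/2\}$. We have $|F-D|\le rn=M/8$, and $e=0$ on $W$. Hence $U$ contains the maximizers of $F$ on $W$.

Take a bet $(x,q,\pi)$ at $(s,y)\in U$. Write $\delta=\delta_j$ and $u=(1-\delta)x+\delta y\in Y$. For every $z\in Y$ we have $\|u^z-y\|\le rn+(1-\delta)n$. Since $D-e$ is $2$-Lipschitz in $y$, it follows that $D_j>e$ at $(s,u^z)$ for all large $j$, uniformly in the bet and in $z$. So $D_j=\T_\delta D_j$ at that point.

In \eqref{eq:T}, use the decision $(x,q)$ and the map $s'\mapsto\pi(s')^z$, whose mean is $y^z$. Since
\[
u^z-(1-\delta)x-\delta y^z=(1-\delta)r(z-x),
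\]
we get
\[
D_j(s,u^z)\le(1-\delta)rn+\delta\int D_j(s',\pi(s')^z)\,q(ds').
\]
Integrate this against $\phi$, and expand $D_j^r(s,u)$ around $y$, using $u=y-(1-\delta)(y-x)$. The result is
\begin{equation}\label{eq:key}
\frac{\delta}{1-\delta}\,\Delta D_j^r+\nabla D^r_j(s,y)\cdot(y-x)\ \ge\ D_j^r(s,y)-rn-O(1-\delta).
\end{equation}
The error term is uniform over the bets at points of $U$.

Multiplying \eqref{eq:key} by $1-\delta$ and letting $j\to\infty$ gives $\Delta F\ge0$. Next, the right side of \eqref{eq:key} is at least $M/4-o(1)$. Fix one large $j$ and put $H=\delta_jD_j^r/(1-\delta_j)$. Because $\nabla D_j^r$ is uniformly close to $\nabla F$, the second inequality in \eqref{eq:barrier} holds with $c=M/8$. This contradicts the sustainability of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:nec}, $W^*$ is sustainable. By Lemma~\ref{lm:suf}, it contains every sustainable subset of $C$, and $D_\delta\to0$ uniformly on it. Part (ii) now follows from Lemma~\ref{lm:policy}(ii). Part (i) follows from Lemma~\ref{lm:policy}(i) and \eqref{eq:away}.
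\end{proof}

\begin{remark}\label{rem:A2}
Suppose that $A_S$ satisfies (A1). The Bellman equation shows that the values $w_\delta(\cdot,S)$ have modulus $\omega$ in case (a) and are $1$-Lipschitz in case (b). Apply Theorem~\ref{th:main} to the game played by $S$ with all outside options equal to $0$, where every policy is stable. It shows that every uniform limit point of these values is the function $s\mapsto\max\{y(S):y\in W^*(s)\}$, with $W^*$ taken in that game. So the values converge uniformly to a continuous function, as (A2) requires.
\end{remark}

\subsection{Games with lotteries}

For a compact set $W$ and welfare weights $\mu\in\R^N$, let
\[
h_\mu(s)=\max\{\mu\cdot y:\ y\in W(s)\},\qquad\max\varnothing=-\infty .
\]

\begin{definition}
A \emph{linear barrier} for $W$ in direction $\mu$ consists of continuous functions $\psi,\varphi$ on $\Omega$ and a number $c>0$ with the following properties. First, $\psi\ge h_\mu$, and the contact set $Z=\{\psi=h_\mu\}$ is nonempty. Second, for all $s$ in a neighborhood of $Z$ and all $(x,q)\in A(s)$,
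\begin{equation}\label{eq:linear}
q\psi\le\psi(s)\qquad\text{and}\qquad\mu\cdot x+q\varphi-\varphi(s)\le\psi(s)-c .
\end{equation}
\end{definition}

These are the inequalities that bound the long-run value of a single decision maker with reward $\mu\cdot x$. The next theorem thus reduces the core to a family of one-player tests.

\begin{theorem}\label{th:linear}
If the game has lotteries, then $W^*$ is the largest compact subset of $C$ that has no linear barrier. Its sections $W^*(s)$ are convex.
\end{theorem}

\begin{proof}
A linear barrier gives the barrier $F=\mu\cdot y-\psi(s)$, with $H=-\varphi$ and constant $c/2$. So $W^*$ has none. Its sections are convex because $W^*=\{\lim_\delta D_\delta=0\}$.

Let $W\subseteq C$ be compact and not contained in $W^*$. We construct a linear barrier for $W$. There is a uniform limit $D$ of functions $D_j=D_{\delta_j}$, with $\delta_j\to1$, such that $\max_WD>0$. Choose $\theta>0$ with $4\theta n\le\max_WD$. Let $M\ge4\theta n$ be the maximum of $D+\theta|y|^2$ on $W$, attained at $(s^*,y^*)$.

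The function $D(s^*,\cdot)+\theta|\cdot|^2$ is convex and Lipschitz on $Y$, so it has a subgradient $\mu$ at $y^*$. Define
\[
\psi(s)=M+\max_{y\in Y}\big[\mu\cdot y-D(s,y)-\theta|y|^2\big],
\]
and let $\hat y(s)$ be the unique maximizer. Define $\psi_j$ and $\hat y_j$ in the same way from $D_j$. All these functions are continuous, and $\psi_j\to\psi$ and $\hat y_j\to\hat y$ uniformly.

For $(s,y)\in W$ we have $\psi(s)\ge\mu\cdot y$, with equality at $(s^*,y^*)$. Whenever equality holds, $y=\hat y(s)$ and $D(s,y)\ge M-\theta n>0=e(s,y)$. Consequently $D_j>e$ at $(s,\hat y_j(s))$, for all $s$ in a fixed neighborhood of the contact set and all large $j$.

For such $s$ and $j$, write $\delta=\delta_j$. The functions $D_j(s,\cdot)$ and $\T_\delta D_j(s,\cdot)$ agree near $\hat y_j(s)$. So $\hat y_j(s)$ is a local maximizer on $Y$ of the concave function $\mu\cdot y-\T_\delta D_j(s,y)-\theta|y|^2$, and hence a global one. Given $(x,q)\in A(s)$, evaluate this function at $y=(1-\delta)x+\delta\,q\hat y_j$, using $\pi=\hat y_j$ in \eqref{eq:T}. By the convexity of $|\cdot|^2$,
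\[
\psi_j(s)\ge(1-\delta)(\mu\cdot x+M-\theta n)+\delta\,q\psi_j .
\]
Letting $j\to\infty$ gives $q\psi\le\psi(s)$. For one large $j$, the function $\varphi=\delta_j\psi_j/(1-\delta_j)$ gives the second inequality in \eqref{eq:linear}, with $c=M/2$.
\end{proof}

Nothing changes if policies may also depend on the outcomes of past lotteries. Since $D_\delta$ is convex in $y$, Lemma~\ref{lm:policy}(i) holds for such policies by Jensen's inequality.

\subsection{Finitely many states and decisions}

Call the game \emph{finite} if $\Omega$ is finite and each $A(s)$ is the convex hull of finitely many \emph{pure} decisions. A \emph{rule} on a set of states selects a pure decision $(x_s,q_s)$ at each of them. Write $\Omega_W=\{s:W(s)\ne\varnothing\}$.

\begin{theorem}\label{th:finite}
In a finite game, $W^*$ is the largest compact $W\subseteq C$ with the following property. For every $\mu\in\R^N$ there is a rule on $\Omega_W$ such that
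\begin{enumerate}[{\rm (i)}]
\item $q_s(\Omega_W)=1$ and $q_sh_\mu\ge h_\mu(s)$ for all $s\in\Omega_W$;
\item $\sum_sm(s)\,\mu\cdot x_s\ge\sum_sm(s)\,h_\mu(s)$ for every invariant distribution $m$ of the resulting Markov chain on $\Omega_W$.
\end{enumerate}
\end{theorem}

In words, the highest welfare promised must not fall in expectation, and it must be delivered on every recurrent class. The rule may depend on $\mu$, and it need not be stable itself.

\begin{proof}
Let $W$ be nonempty, fix $\mu$, and write $h=h_\mu$. By Theorem~\ref{th:linear}, it suffices to show that such a rule exists if and only if there is no linear barrier in direction $\mu$.

Suppose that both exist. At a contact state $s$ we have $q_s(h-\psi)\ge h(s)-\psi(s)=0$, while $h\le\psi$ everywhere. So the chain never leaves the contact set $Z$, and $Z$ carries an invariant distribution $m$. Averaging the second inequality in \eqref{eq:linear} under $m$ contradicts (ii).

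Now suppose that there is no linear barrier. For $L>0$, let $g_L=h$ on $\Omega_W$ and $g_L=-L$ elsewhere. Let $f_{L,\delta}$ be the unique solution of
\[
f(s)=\min\Big\{g_L(s),\ \max_{(x,q)\in A(s)}\big[(1-\delta)\mu\cdot x+\delta\,qf\big]\Big\}.
\]
These functions are bounded uniformly in $\delta$. Let $f$ be their limit along a sequence $\delta\to1$, and put $M=\max_{\Omega_W}(h-f)\ge0$.

Suppose that $M>0$, and let $\psi=f+M$. At a contact state $s$ we have $f_{L,\delta}(s)<g_L(s)$ for large $\delta$ in the sequence. Hence $f_{L,\delta}(s)\ge(1-\delta)\mu\cdot x+\delta\,qf_{L,\delta}$ for all $(x,q)\in A(s)$. Then $\psi$ and $\varphi=\delta f_{L,\delta}/(1-\delta)$, for one large $\delta$, form a linear barrier with $c=M/2$. So $M=0$.

We can therefore choose $\delta_L\to1$, as $L\to\infty$, such that $f_L=f_{L,\delta_L}$ tends to $h$ on $\Omega_W$. Elsewhere $f_L\le-L$. Along a subsequence, a single rule satisfies
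\[
f_L(s)\le(1-\delta_L)\mu\cdot x_s+\delta_L\,q_sf_L\qquad(s\in\Omega_W).
\]
Letting $L\to\infty$ gives (i). Averaging under $m$ gives $mf_L\le\sum_sm(s)\,\mu\cdot x_s$, and (ii) follows in the limit.
\end{proof}

\begin{corollary}
Suppose that the game is finite and that every rule on $\Omega$ induces an irreducible chain. Let $P$ be the convex hull of the long-run average allocations of these rules. Then, for every $s$,
\[
W^*(s)=P\cap\bigcap_{s'\in\Omega}C(s').
\]
\end{corollary}

\begin{proof}
The set whose sections all equal the right side satisfies (i) and (ii) of Theorem~\ref{th:finite}: take a rule that maximizes the long-run average of $\mu\cdot x$. Conversely, let $W^*\ne\varnothing$. By (i) and irreducibility, $\Omega_{W^*}=\Omega$ and each $h_\mu$ is constant. So the convex sets $W^*(s)$ coincide and lie in every $C(s')$. By (ii) they lie in $P$.
\end{proof}

\subsection{A grand coalition of constant worth}

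We return to the model of \cite{LS}. Suppose that the grand coalition always divides the same amount $b\le1$, and let $X=\{x\in\R_+^N:x(N)=b\}$. After the allocation $x$, the outside options form a static game $v_\delta(x)$. At the start they form a game $v^0_\delta$. We assume nothing about how these games depend on $x$ or on $\delta$, beyond our normalization.

Let $\Gamma_\delta$ be the closure of $\{(x,v_\delta(x)):x\in X\}$. By compactness of the Hausdorff metric, every sequence $\delta\to1$ has a subsequence along which $\Gamma_\delta\to\Gamma$ and $v_\delta^0\to v^0$.

Consider the game $G$ whose states are the points of $\Gamma$ and one isolated initial state. The outside options are $v_s=v$ at $s=(x,v)$, and $v_s=v^0$ at the initial state. A decision picks $(x,v)\in\Gamma$, pays $x$, and moves to $(x,v)$. This game satisfies (A1)(a) and (A2), and so does its version with lotteries over $\Gamma$.

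Along the subsequence, a sequence of allocations in the original game can be imitated in $G$, and conversely, by replacing each pair $(x,v)$ with a nearby one. The errors in payoffs and excesses are uniformly $o(1)$. So it suffices to solve $G$. Write
\[
C[v]=\{y\in X:\ y(S)\ge v(S)\text{ for all }S\}.
\]

\begin{theorem}\label{th:LS}
In $G$ we have $W^*(s)=K^*\cap C[v_s]$, where $K^*$ is as follows.
\begin{enumerate}[{\rm (i)}]
\item Without lotteries, $K^*$ is the largest compact $K\subseteq X$ with this property: whenever $z\in\R^N$ and $y$ is a point of $K$ nearest to $z$ in the Euclidean norm, some $(x,v)\in\Gamma$ satisfies
\[
y\in C[v]\qquad\text{and}\qquad(z-y)\cdot(x-y)\ge0 .
\]
\item With lotteries, $K^*$ is the largest compact convex $K\subseteq X$ that is empty or has this property: for every $\mu\in\R^N$ there are $y\in K$ and $(x,v)\in\Gamma$ such that
\[
y\in C[v]\qquad\text{and}\qquad\mu\cdot x\ge\mu\cdot y=\max_{y'\in K}\mu\cdot y' .
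\]
\end{enumerate}
In case (i), the policies in Theorem~\ref{th:main}(ii) can be chosen so that $e(s_t,y_t)\le\eps$ at every date.
\end{theorem}

Thus the $\eps$-stable core of the original game is nonempty for every $\eps>0$ and all large $\delta$ if and only if, for every limit point $(\Gamma,v^0)$, the set in (i) meets $C[v^0]$. In the example of Section~\ref{sec:ex}, the set in (i) is empty, and the set in (ii) is the segment from $(2/3,1/3)$ to $(1/3,2/3)$.

\begin{proof}
Let $K^*$ be the projection of $W^*$ on $Y$ in case (i), and the convex hull of this projection in case (ii). It lies in $X$, and $W^*(s)\subseteq K^*\cap C[v_s]$. In each case we prove two claims:
\begin{enumerate}[(1)]
\item $K^*$ has the stated property;
\item if $K$ has the property, then $K\cap C[v_s]\subseteq W^*(s)$ for all $s$.
\end{enumerate}
These suffice, because (2) implies $K\subseteq K^*$. Indeed, in case (i) every point of $K$ lies in $C[v]$ for some $(x,v)\in\Gamma$, as we see by taking $z=y$. In case (ii) every linear function has a maximizer on $K$ that lies in such a set.

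\emph{Case (i), claim (1).} Suppose that the property fails at $z$ and $y^*$. Moving $z$ halfway to $y^*$, we may assume that $y^*$ is the only nearest point. Let $F=-|z-y|^2/2$. Every bet has $\pi(s')=y$ at the next state $s'$, so $\Delta F=0$.

The function $(z-y^*)\cdot(y^*-x)$ is positive at all $s'=(x,v)\in\Gamma$ with $e(s',y^*)=0$. By compactness, there are $L,c>0$ such that
\[
Le(s',y^*)+(z-y^*)\cdot(y^*-x)\ge2c\qquad\text{for all }s'=(x,v)\in\Gamma .
\]
At the maximizers of $F$ on $W^*$ we have $y=y^*$ and $e=0$. So \eqref{eq:barrier} holds near them with $H=Le$. This contradicts the sustainability of $W^*$.

\emph{Case (i), claim (2).} Let $z_0\in K\cap C[v_s]$ and $\delta\ge1/2$. Given $z_t$, let $p_t$ be a nearest point of $K$, and let $(x_t,v_{t+1})\in\Gamma$ be given by the property. Take this decision, and define $z_{t+1}$ by $z_t=(1-\delta)x_t+\delta z_{t+1}$. Then
\[
\delta^2|z_{t+1}-p_t|^2=\big|(z_t-p_t)-(1-\delta)(x_t-p_t)\big|^2\le|z_t-p_t|^2+2(1-\delta)^2 .
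\]
Let $T=\lceil1/(1-\delta)\rceil$, so that $1/8\le\delta^T\le1/2$. By induction, $|z_{t+1}-p_t|\le16\sqrt{1-\delta}$ for $t<T$. At date $T$, replace $z_T$ by $p_{T-1}\in K$, and repeat the construction in blocks of length $T$.

The true continuation payoff $y_t$ differs from $z_t$ by the discounted sum of the later replacements. Its Euclidean norm is at most $32\sqrt{1-\delta}$. So $y_0$ is within $O(\sqrt{1-\delta})$ of $z_0$, and every $y_{t+1}$ is within $O(\sqrt{1-\delta})$ of $p_t\in C[v_{t+1}]$. Theorem~\ref{th:main}(i) gives $z_0\in W^*(s)$. This also proves the last assertion of the theorem.

\emph{Case (ii), claim (1).} Suppose that the property fails for $\mu$. Let $h_\mu$ be computed from $W^*$, let $M=\max_sh_\mu(s)$, and let $Z=\{h_\mu=M\}$. Then $\mu\cdot x<M$ for all $(x,v)\in Z\cap\Gamma$. By compactness, there are $L,c>0$ such that $\mu\cdot x-L\rho(s',Z)\le M-2c$ for all $s'=(x,v)\in\Gamma$. So $\psi\equiv M$ and $\varphi=-L\rho(\cdot,Z)$ form a linear barrier, contrary to Theorem~\ref{th:linear}.

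\emph{Case (ii), claim (2).} Let $W(s)=K\cap C[v_s]$. Suppose that $W$ has a linear barrier in direction $\mu$, with a contact state $s$. Let $s'=(x,v)$ be given by the property for $\mu$. By \eqref{eq:linear},
\[
h_\mu(s')\le\psi(s')\le\psi(s)=h_\mu(s)\le h_\mu(s').
\]
So $s'$ is a contact state. Apply the second inequality in \eqref{eq:linear} at $s'$, to the decision that repeats $s'$. It gives $\mu\cdot x\le h_\mu(s')-c$, a contradiction. By Theorem~\ref{th:linear}, $W\subseteq W^*$.
\end{proof}

\section{The credible core}\label{sec:cred}

Throughout this section $\Omega$ is finite, so (A1) holds for every coalition. Call a policy \emph{$\eps$-stable at every history} if $e_\delta(s_t,y_t)\le\eps$ after every history of positive probability. We first show that this stronger requirement leads to the same limit.

\begin{theorem}\label{th:every}
Suppose that the game is finite, or that $W^*(s)\ne\varnothing$ for all $s$. Then the policies in Theorem~\ref{th:main}(ii) can be chosen $\eps$-stable at every history.
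\end{theorem}

\begin{proof}
In a finite game, delete the states outside $\Omega_{W^*}$ and the pure decisions that can lead to them, and keep the outside options. By Theorem~\ref{th:finite}, $W^*$ is contained in the limit set of the reduced game. So we may assume that $W^*(s)\ne\varnothing$ for all $s$.

Let $\eta=\eps/10$. By Theorem~\ref{th:main}(i), there is $\beta\in(0,1]$ such that, for large $\delta$, any policy from $s$ with excess $d$ has a payoff within $\eta+nd/\beta$ of $W^*(s)$. Put $\kappa=\eta\beta/n$. For large $\delta$, attach to each $(s,y)\in W^*$ a \emph{fresh} policy whose excess is at most $\kappa/2$ and whose payoff is within $\kappa/2$ of $y$.

Start with the fresh policy of the target. Follow the policy in force until the first date $\tau$ at which its continuation excess $d_\tau$ exceeds $\kappa$. Then switch to the fresh policy of a point of $W^*(s_\tau)$ nearest to the planned continuation payoff, and go on in the same way. At a switch, the planned payoff jumps by at most $2\eta+nd_\tau/\beta$.

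Consider any history, after any switch due at that history has been made. The current excess is at most $\kappa$. By the supermartingale property in \eqref{eq:snell}, the expected discounted size of the next jump is at most $2\eta+n\kappa/\beta=3\eta$. By the same property, the expected discount factor from the start of a fresh policy to the next switch is at most $1/2$. So the expected discounted sum of all future jumps is at most
\[
3\eta+3\eta\,(1+\tfrac12+\tfrac14+\cdots)=9\eta .
\]
This bounds the distance between the true and the planned continuation payoffs. The planned payoff has $e\le\kappa\le\eta$, and initially it is within $\eta$ of the target. The theorem follows.
\end{proof}

The credible core of \cite[Section 6]{LS} also asks for stability after coalitions have split off. Consider plans that prescribe a decision for the current grand coalition after every history, whatever the initial state, the splits, and the past transitions. Such a plan is \emph{$\eps$-credible} if each of its continuations is $\eps$-stable in the game of the current grand coalition. Let $W_S^*$ be the limit set of the game played by $S$.

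\begin{corollary}
An $\eps$-credible plan exists for every $\eps>0$ and all large $\delta$ if and only if $W_S^*(s)\ne\varnothing$ for all nonempty $S$ and all $s$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{th:main}(i). For sufficiency, let each coalition follow a policy from Theorem~\ref{th:every}. Start a new such policy after each split and after each event of probability zero.
\end{proof}

The introduction of \cite{LS} describes a more permissive notion, in the spirit of \cite{BPW,Ray}: a coalition may object only with a policy that is itself immune to credible objections. We define it by induction on $|S|$, given tolerances $\eps_1,\dots,\eps_n>0$.

A policy of $S$ is \emph{recursively credible} if its excess is at most $\eps_{|S|}$, when each proper subcoalition $S'$ has the outside option $\hat w_\delta(\cdot,S')$ and $S$ has the outside option $0$. In turn, $\hat w_\delta(s,S)$ is the supremum of the total payoffs of the recursively credible policies from $s$, or $0$ if there is none.

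The limit objects are defined by the same induction. Let $\hat W_S$ be the largest subset of
\[
\{(s,y)\in\Omega\times[0,1]^S:\ y(S')\ge\hat w(s,S')\text{ for all nonempty }S'\subsetneq S\}
\]
that is sustainable for $A_S$. Let $\hat w(s,S)$ be the maximum of $y(S)$ on $\hat W_S(s)$, or $0$ if that set is empty.

\begin{corollary}
Let $\eta>0$. Suppose that $\eps_n$ is small enough, and that each $\eps_k$ is small enough given $\eps_{k+1}$. Then the following holds for all large $\delta$ and all $S$ and $s$. The set of payoffs of recursively credible policies of $S$ from $s$ is empty if $\hat W_S(s)$ is empty. Otherwise it is within Hausdorff distance $\eta$ of $\hat W_S(s)$.
\end{corollary}

\begin{proof}
We use induction on $|S|$, and write $\eps=\eps_{|S|}$. Apply the statement to the smaller coalitions, with $\eps/2$ in place of $\eta$. Their outside options $\hat w_\delta$ are then within $\eps/2$ of $\hat w$. So, relative to $\hat w$, every $\eps/2$-stable policy is recursively credible, and every recursively credible policy is $2\eps$-stable. Now apply Theorem~\ref{th:main} with the outside options $\hat w$.
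\end{proof}

\section{Final remarks}\label{sec:final}

\subsubsection*{Nontransferable utility}
The proof of Theorem~\ref{th:main} uses only that $e$ is continuous, takes values in $[0,1]$, and is $1$-Lipschitz in $y$. Convexity of $e$ is needed only in case (b) with lotteries. So under (a), and in deterministic games under (b), the theorem also holds for
\[
e(s,y)=\max_{S\ne\varnothing}\ \max_{u\in U_S(s)}\ \min_{i\in S}\,(u_i-y_i)^+ .
\]
Here $U_S(s)\subseteq[0,1]^S$ is a nonempty compact set of long-run payoffs available to $S$, which depends continuously on $s$.

\subsubsection*{The role of the regularity assumption}
Continuity of the dynamic alone would not suffice. Let there be one player and no choice. The state is a binary sequence, the payoff is its first digit, and the dynamic is the shift. For suitable initial states the discounted payoffs do not converge.

\subsubsection*{What is not covered}
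Like the folk theorems in \cite{LS}, ours concerns approximate stability. It does not decide whether the exact stable core is nonempty at a given discount factor. We have proved stability at every history only in the settings of Theorems~\ref{th:LS}(i) and~\ref{th:every}. We do not know whether $W^*(s)\ne\varnothing$ can be decided by an algorithm in finite games.

\begin{thebibliography}{99}\small

\bibitem{APS} D.~Abreu, D.~Pearce and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58 (1990), 1041--1063.

\bibitem{AL} S.~N. Ali and C.~Liu. Coalitions in repeated games. arXiv:1906.00280.

\bibitem{Aubin} J.-P. Aubin. \emph{Viability Theory}. Birkh\"auser, 1991.

\bibitem{ACM} K.~Avrachenkov, L.~Cottatellucci and L.~Maggi. Cooperative Markov decision processes: time consistency, greedy players satisfaction, and cooperation maintenance. \emph{Internat. J. Game Theory} 42 (2013), 239--262.

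\bibitem{BC} R.~A. Becker and S.~K. Chakrabarti. The recursive core. \emph{Econometrica} 63 (1995), 401--423.

\bibitem{BPW} B.~D. Bernheim, B.~Peleg and M.~D. Whinston. Coalition-proof Nash equilibria I. Concepts. \emph{J. Econom. Theory} 42 (1987), 1--12.

\bibitem{Bla} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6 (1956), 1--8.

\bibitem{Dutta} P.~K. Dutta. A folk theorem for stochastic games. \emph{J. Econom. Theory} 66 (1995), 1--32.

\bibitem{Evans} L.~C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{FL} D.~Fudenberg and D.~K. Levine. Efficiency and observability with long-run and short-run players. \emph{J. Econom. Theory} 62 (1994), 103--135.

\bibitem{Gale} D.~Gale. The core of a monetary economy without trust. \emph{J. Econom. Theory} 19 (1978), 456--491.

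\bibitem{HK} A.~Hordijk and L.~C.~M. Kallenberg. Linear programming and Markov decision chains. \emph{Management Sci.} 25 (1979), 352--362.

\bibitem{HSTV} J.~H\"orner, T.~Sugaya, S.~Takahashi and N.~Vieille. Recursive methods in discounted stochastic games: an algorithm for $\delta\to1$ and a folk theorem. \emph{Econometrica} 79 (2011), 1277--1318.

\bibitem{KPP} L.~Kranich, A.~Perea and H.~Peters. Core concepts for dynamic TU games. \emph{Int. Game Theory Rev.} 7 (2005), 43--61.

\bibitem{Kry} N.~V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{LS} E.~Lehrer and M.~Scarsini. On the core of dynamic cooperative games. \emph{Dyn. Games Appl.} 3 (2013), 359--373. Section numbers refer to arXiv:1203.2832.

\bibitem{PP} E.~M. Parilina and L.~A. Petrosyan. Strongly subgame consistent core in stochastic games. \emph{Mat. Teor. Igr Pril.} 9(2) (2017), 39--61.

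\bibitem{PW} M.~P\k{e}ski and T.~Wiseman. A folk theorem for stochastic games with infrequent state changes. \emph{Theor. Econ.} 10 (2015), 131--173.

\bibitem{Pre} A.~Predtetchinski. The strong sequential core for stationary cooperative games. \emph{Games Econom. Behav.} 61 (2007), 50--66.

\bibitem{Ray} D.~Ray. Credible coalitions and the core. \emph{Internat. J. Game Theory} 18 (1989), 185--187.

\bibitem{Ren} J.~Renault. Uniform value in dynamic programming. \emph{J. Eur. Math. Soc.} 13 (2011), 309--330.

\bibitem{RV} J.~Renault and X.~Venel. A distance for probability spaces, and long-term values in Markov decision processes and repeated games. arXiv:1202.6259.

\bibitem{RZ} J.~Renault and B.~Ziliotto. Hidden stochastic games and limit equilibrium payoffs. arXiv:1407.3028.

\bibitem{Vig} G.~Vigeral. A zero-sum stochastic game with compact action sets and no asymptotic value. \emph{Dyn. Games Appl.} 3 (2013), 172--186.

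\end{thebibliography}

\end{document}
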